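\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Strong factorisation holds almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that, in every dimension, Oda's strong factorisation conjecture holds up to a set of arbitrarily small measure: two smooth fans with the same support have iterated smooth star subdivisions that coincide outside an arbitrarily small solid angle. A corresponding statement follows for all birational maps of smooth projective varieties in characteristic zero, along any cone of quasi-monomial valuations.

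The conjecture itself asks for the exceptional set to be empty. It is known in dimension at most three, and I do not settle it in higher dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Two birational smooth projective surfaces become isomorphic after blowing up points on each of them. In his work on resolution of singularities \cite{Hir}, Hironaka raised the corresponding problem in higher dimensions:
\begin{align}\label{qone}\text{\emph{Can smooth blow-ups on both sides make a birational map an isomorphism?}}\end{align}
If blow-ups and blow-downs may alternate, the answer in characteristic zero is given by the weak factorisation theorem \cite{AKMW}, whose toric case is due to Morelli \cite{Mor} and W\l odarczyk \cite{Wlo}. The strong form is open even for toric varieties, where it is a conjecture of Oda \cite{Oda} that the following question has a positive answer:
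\begin{align}\label{qtwo}\text{\emph{Do smooth fans with the same support have a common iterated blow-up?}}\end{align}

Da Silva and Karu \cite{dSK} proposed an algorithm for (\ref{qtwo}) and proved special cases. Adiprasito and Pak \cite{AP} solved the weighted version, in which the fans may become singular. Very recently, Tschinkel and Zhang \cite{TZ} proved the conjecture in dimension three.

\subsection*{Valuations}

In higher dimensions, the general result available for smooth blow-ups is local. Karu \cite{Kar}, extending work of Christensen \cite{Chr} and completing a programme of Cutkosky \cite{Cut}, showed that the two sides can be made to agree along a given valuation. For fans, this produces one common cone around a given generic ray.

This cone may be very small, and the blow-ups that produce it subdivide its neighbours without control. The sequences attached to different rays are incompatible in general. So although the local theorem applies to almost every ray, it does not show that a single pair of sequences serves for most rays. As far as I know, it was not known in dimension four or more that any fixed positive proportion can be served.

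\subsection{Summary of results}

\begin{thrm}[\ref{MAIN}]
Let $\Sigma_1,\Sigma_2$ be smooth fans in $\R^n$ with the same support, and let $\epsilon>0$. After finitely many smooth star subdivisions of each, all at two-dimensional cones, the $n$-dimensional cones that do not belong to both fans have total solid angle less than $\epsilon$.
\end{thrm}

In particular, there is a single pair of towers of toric blow-ups that solves the local problem for almost every monomial valuation at once (corollary \ref{TOWER}). The theorem also applies to question (\ref{qone}), with no toroidalisation hypothesis.

\begin{thrm}[\ref{VARIETIES}]
Let $X,Y$ be smooth projective models of a function field of characteristic zero. Fix a simplicial cone of quasi-monomial valuations and $\epsilon>0$. There are compositions of blow-ups with smooth centres $X'\to X$ and $Y'\to Y$ such that $X'\dashrightarrow Y'$ is a local isomorphism at the centre of every valuation in the cone, outside a set of solid angle less than $\epsilon$.
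\end{thrm}

\subsection{Features of the proof}

It is enough to match a proportion $c_n>0$ of the support, provided that $c_n$ depends only on $n$: one then starts again on what is left. So we may discard most of the measure at each stage of a construction, as long as the number of stages is independent of the fans. The problem is to remove an unbounded arithmetic discrepancy in a bounded number of stages.

\paragraph{Ladders}
The quantities we control are differences between generators of a cone, which I call its \emph{steps}. A cone can be subdivided arbitrarily finely without changing a chosen set of $n-2$ steps (\S\ref{LADDERS}). Two further operations, each losing only a bounded factor in measure, let us create a new step and then correct it by an arbitrary combination of the others. After $n-2$ rounds, the two fans have the same steps on a substantial set (\S\ref{STEPS}).

\paragraph{Matching}
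Further subdivision is then governed by Sturmian words. Their balance property forces overlapping cones of the two fans into one of finitely many relative positions. Karu's theorem is applied to this finite list, and the resulting blow-ups are copied across the fans (\S\ref{MATCH}).

\paragraph{Sources}
Ladders with one step are close to the stripes of \cite{AP}, and their subdivisions are relatives of the staircase subdivisions used in \cite{KKMS}. The descent in proposition \ref{THREE}, on the largest coordinate of a fixed vector, is a measure-theoretic variant of the method of \cite{TZ}, which has antecedents in \cite{Kar,CS}. I give a direct proof of this variant, so the theorem of \cite{TZ} is not assumed.

\subsection{Regarding fans and measures}

Throughout, $N$ is a lattice of rank $n$ with a Euclidean norm, and all fans are finite and smooth. A \emph{vertex} is the primitive generator of a ray, an \emph{edge} is a two-dimensional cone, and a \emph{chamber} is a cone of full dimension.

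To \emph{blow up} an edge $(e,f)$ is to perform the star subdivision at $e+f$. A \emph{modification} of a fan is the result of finitely many such blow-ups. A blow-up changes only the cones that contain its centre. A modification of a subfan extends to the whole fan by using the same centres, and I make this extension without comment.

Let $\mu$ denote solid angle. A \emph{measure} always means a finite measure on the sphere of rays, absolutely continuous with respect to $\mu$. A point is \emph{generic} if its coordinates are linearly independent over $\Q$. Almost every ray is generic, and a generic point of a fan lies in the interior of a unique chamber.

A \emph{definite fraction} is a fraction bounded below by a positive constant that depends only on $n$. In particular, it does not depend on the fans or the measures involved.

\section{Modifications}

\subsection{Review: refinement and local factorisation}

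The \emph{mesh} of a fan is the largest angular diameter of its cones. The following goes back to De Concini and Procesi \cite{DCP}.

\begin{lemma}\label{MESH}
Every fan has modifications of arbitrarily small mesh.
\end{lemma}
\begin{proof}
It is enough to arrange that a given integral linear form $\ell$ does not change sign on any cone, and to repeat this for sufficiently many $\ell$. Call an edge mixed if $\ell$ has strictly opposite signs at its ends, and let $M$ be the largest value of $|\ell|$ at an end of a mixed edge. Blow up a mixed edge $(e,f)$ with $|\ell(e)|=M$ and with $|\ell(f)|$ as large as possible. On any new mixed edge, $|\ell|<M$ at both ends. So the number of mixed edges attaining $M$ drops, and we conclude by induction.
\end{proof}

If a decreasing sequence of chambers shrinks to an irrational ray $\R_{\geq0}p$, the norms of their vertices tend to infinity. Hence the coordinates of $p$ in these chambers tend to zero.

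\begin{thm}[Karu \cite{Kar}]\label{KARU}
Let $\sigma_1,\sigma_2$ be smooth chambers and $p\in\sigma_1\cap\sigma_2$ a generic point. Some chamber containing $p$ belongs both to a modification of $\sigma_1$ and to a modification of $\sigma_2$.
\end{thm}

It makes no difference here whether centres of higher dimension are allowed, since each chamber of a smooth star subdivision can be reached by blowing up edges.

\paragraph{The plane}
Every smooth subdivision of a smooth two-dimensional cone $\tau_0$ is a modification. The chambers of these modifications are the \emph{Farey cones} of $\tau_0$. They form a binary tree, so any finite set of them with disjoint interiors occurs in one modification.

Let $h$ be the linear form equal to $1$ on both vertices of $\tau_0$. The Farey cone $(b,b')$ occupies the proportion $1/(h(b)h(b'))$ of the segment $\tau_0\cap\{h=1\}$. Its \emph{ratio} is the larger of $h(b)/h(b')$ and its inverse.

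\begin{lemma}\label{FAREY}
Let $j\geq1$, and let $\mathbf P$ be either of the properties `ratio at least $j$' and `ratio at most $2$'. There is a modification of $\tau_0$, refining any given one, in which the chambers of diameter less than $1/j$ satisfying $\mathbf P$ cover all but a proportion $1/j$ of the segment.
\end{lemma}
\begin{proof}
Almost every point lies in infinitely many Farey cones satisfying $\mathbf P$. In the first case, this is because almost every real number has unbounded partial quotients. In the second, if $h(b)\geq h(b')$ then $(b,b+b')$ has ratio at most $2$, and an irrational ray chooses this half infinitely often. Now take the maximal cones among the sufficiently small ones that satisfy $\mathbf P$, and retain a large finite number of them.
\end{proof}

\subsection{Copying}

Blow-ups in neighbouring chambers interfere with each other. At the cost of a bounded factor in measure, we can at least do the same thing in many chambers at once. An ordering of the vertices of a chamber identifies it with the orthant $O=\R^n_{\geq0}$.

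\begin{lemma}[Copying]\label{COPY}
Let $\mathcal S$ be a set of chambers of a fan $\Sigma$, each with its vertices ordered, and let $\nu$ be a measure on their union. There is a subset $\mathcal S'$, carrying at least the fraction $n^{-n}$ of $\nu$, with the following property. For every modification $T$ of $O$, some modification of $\Sigma$ induces a copy of $T$ on each member of $\mathcal S'$.
\end{lemma}
\begin{proof}
Give the vertices of $\Sigma$ independent uniform labels in $\{1,\dots,n\}$. Let $\mathcal S'$ consist of the chambers whose $i$th vertex has label $i$ for every $i$. Each chamber is chosen with probability $n^{-n}$, so some labelling gives the required fraction.

The identifications with $O$ agree on common faces of members of $\mathcal S'$. Suppose that some modification of $O$ has been copied, and let $\tau$ be one of its edges, with copy $\tau_\sigma$ in $\sigma\in\mathcal S'$. If $\tau_\sigma$ lies in another member $\sigma'$, then it maps onto $\tau$ under the identification of $\sigma'$ with $O$, and so equals $\tau_{\sigma'}$. Blowing up the distinct edges $\tau_\sigma$ in turn therefore copies the blow-up of $\tau$.
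\end{proof}

\section{Elementary properties of ladders}\label{LADDERS}

\begin{defn}
A \emph{ladder} is a smooth chamber together with a division of its vertices into non-empty ordered lists, called its \emph{paths}. Its \emph{steps} are the differences $e'-e$, where $e'$ immediately follows $e$ in a path. A \emph{$Z$-ladder} is a ladder whose set of steps is $Z$.
\end{defn}

We may always forget a step by cutting a path, or introduce one by concatenating two paths.

The steps of a ladder $\sigma$, together with the first vertices of its paths, form a basis of $N$. Write
\[ \pi:N\longrightarrow \bar N=N/\Z Z \]
for the quotient by the steps. Each path maps to one vertex of the smooth chamber $\pi(\sigma)$, the \emph{base} of $\sigma$. Let $x_b$ be the coordinate dual to a vertex $b$ of the base. Let $s_\sigma:\bar N\to N$ be the linear section that takes $b$ to the first vertex of the path over $b$.

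Let $p\in\sigma$ and $q=\pi(p)$. For a step $z$ lying in the path over $b(z)$, let $t_z$ be the sum of the coordinates of $p$ at the vertices of that path that come before $z$. Then
\begin{equation}\label{COORD}
p=s_\sigma(q)+\sum_{z\in Z}\bigl(x_{b(z)}(q)-t_z\bigr)z,\qquad 0\leq t_z\leq x_{b(z)}(q).
\end{equation}
In particular, $q$ and the $t_z$ are linear coordinates on $N_\R$.

\subsection{Lifting}

Fix $Z$. A fan $\Pi$ \emph{lies over} a fan $B$ in $\bar N_\R$ if its maximal cones are $Z$-ladders whose bases are chambers of $B$.

\begin{lemma}[Lifting]\label{LIFT}
Let $\Pi$ lie over $B$, and let $B'$ be the blow-up of $B$ at an edge $(b,b')$, with new vertex $m=b+b'$. Then $\Pi$ has a modification $\Pi'$ that lies over $B'$, with the same steps.

Let $p$ be a generic point of a chamber whose base contains $(b,b')$, and say $x_b(q)>x_{b'}(q)$. On passing to the chamber of $\Pi'$ that contains $p$:
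\begin{enumerate}
\item a step over $b$ or $b'$ with $t_z<x_{b'}(q)$ moves to the path over $m$, and $t_z$ is unchanged;
\item every other step over $b$ stays over $b$, and $t_z$ decreases by $x_{b'}(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a linear form $\xi$ equal to $1$ on $Z$. Call an edge $(f,g)$ a \emph{rung} if $\pi(f)=b$ and $\pi(g)=b'$. Repeatedly blow up a rung with $\xi(f+g)$ minimal. Each blow-up destroys one rung and creates none, so the process ends.

Follow a chamber through the process. By minimality, a centre that it contains joins the first remaining vertex $f$ over $b$ to the first remaining vertex $g$ over $b'$. Each half acquires the vertex $f+g$ and loses one of $f,g$, say $f$. If $f$ has a successor $f+z$, the next vertex acquired is $f+g+z$. Thus the new vertices form a path over $m$, to which the step $z$ has been transferred. If $f$ has no successor, the chamber contains no more rungs, and it is a $Z$-ladder over a chamber of $B'$.

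As for $p$, each blow-up subtracts the smaller of its coordinates at $f$ and $g$ from both, and assigns that amount to $f+g$. A step $z$ is therefore transferred when the total amount assigned reaches $t_z$. The process stops when this total reaches $x_{b'}(q)$.
\end{proof}

By iteration, every modification of $B$ has a \emph{lift}. The word always refers to this construction.

\begin{lemma}\label{SHRINK}
Suppose that $\bar N$ has rank at least two. Lift a sequence of successive modifications of $B$ whose mesh tends to zero. Then the chambers $\sigma_i$ containing a generic point $p$ shrink to the ray of $p$.
\end{lemma}
\begin{proof}
If $p'\in\bigcap\sigma_i$, then $\pi(p')=\lambda q$ for some $\lambda\geq0$. By (\ref{COORD}), $p'-\lambda p$ is a combination of the steps, with coefficients bounded by $\lambda$ times the coordinates of $q$ in $\pi(\sigma_i)$. These tend to zero.
\end{proof}

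\subsection{Patches}

Lifting allows us to separate chambers that need different treatment.

\begin{lemma}[Patches]\label{PATCH}
Let $\mathcal S$ be a set of chambers of $\Sigma$, each a ladder with at least two paths, and let $\nu$ be a measure on their union. The steps may vary with the chamber. There is a modification of $\Sigma$ with subfans $\Pi_\sigma$, indexed by a subset of $\mathcal S$, such that:
\begin{enumerate}
\item apart from the origin, $\Pi_\sigma$ is supported in the interior of $\sigma$;
\item $\Pi_\sigma$ has the same steps as $\sigma$, and lies over a modification of its base;
\item the $\Pi_\sigma$ together carry a definite fraction of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices of each chamber path by path. Keeping a definite fraction of $\nu$, we may assume that the list of path lengths is always the same, and that $\mathcal S$ has the property of lemma \ref{COPY}. The orthant then inherits a ladder structure. Lift finer and finer modifications of its base, and copy them. By lemma \ref{SHRINK}, eventually at least half of the remaining measure lies in chambers interior to the members of $\mathcal S$. These generate the $\Pi_\sigma$.
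\end{proof}

Distinct patches meet only at the origin. \emph{They can therefore be modified independently of one another.}

\subsection{Ladders with two paths}\label{WORDS}

Let $\sigma$ have two paths, with base $\tau_0$, and let $p\in\sigma$ be generic. To each vertex $c$ of $\tau_0$, attach the interval $I_c=(0,x_c(q))$, labelled $c$. Each $t_z$ is a point of $I_{b(z)}$.

Now follow the Farey cones containing $q$. When $(b,b')$ is replaced by $(m,b)$, cut every interval labelled $b$ into an initial part of length $x_{b'}(q)$ labelled $m$, and a remainder labelled $b$. Relabel every interval $b'$ as $m$. The word of labels undergoes the substitution
\begin{equation}\label{SUBST} b\mapsto mb,\qquad b'\mapsto m. \end{equation}

On reaching a Farey cone $\tau$, we have cut $I_c$ into intervals labelled by the vertices of $\tau$. There are $x_c(b)$ intervals labelled $b$, each of length $x_b(q)$, where $x_b$ is now the coordinate on $\tau$. Let $\rho$ be the lifted chamber over $\tau$ that contains $p$. Lemma \ref{LIFT} says:
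\begin{quote}
a step $z$ of $\rho$ lies over the label of the interval containing the original $t_z$, and its new coordinate is the position of that point within the interval.
\end{quote}

\begin{lemma}\label{BALANCE}
Let $z$ be a step of $\sigma$ over $c$, and let the linear form $\phi$ be the coefficient of $z$ in $s_\rho-s_\sigma$. There is $\lambda\in[0,1]$ such that $|\phi-\lambda x_c|\leq2$ on both vertices of $\tau$.
\end{lemma}
\begin{proof}
Let $w$ be the word of labels of $I_c$, and let $u$ be the suffix that follows the interval containing $t_z$. Comparing (\ref{COORD}) for $\sigma$ and $\rho$, we see that $\phi(q)$ is the total length of the intervals in $u$. As $q$ is generic and $\phi$ is integral, $\phi(b)$ is the number $|u|_b$ of letters $b$ in $u$.

Up to renaming letters, (\ref{SUBST}) is a Sturmian morphism, so $w$ is a factor of a Sturmian word \cite[\S2.3]{Lot}. Non-empty factors of a Sturmian word satisfy the balance inequality
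\[ \left|\frac{|u|_b}{|u|}-\frac{|w|_b}{|w|}\right|<\frac1{|u|}+\frac1{|w|} \]
\cite[\S2.1]{Lot}. Since $|w|_b=x_c(b)$, we may take $\lambda=|u|/|w|$. This choice also works when $u$ is empty.
\end{proof}

\section{Prescribing the steps}\label{STEPS}

\subsection{One step in dimension three}

\begin{prop}\label{THREE}
Let $B$ be a fan in a lattice of rank three, $s$ a primitive vector, and $\nu$ a measure on the support of $B$. There is a modification of $B$ in which a definite fraction of $\nu$ is carried by chambers having two vertices that differ by $s$.
\end{prop}
\begin{proof}
By lemma \ref{MESH}, we may discard an arbitrarily small amount of measure and assume that $B$ is generated by chambers, none containing $s$ or $-s$. Call the coordinates of $s$ in a chamber its \emph{weights}. Every chamber has weights of both signs. The \emph{index} of an edge $(f,g)$ is $|\det(s,f,g)|$. It depends only on the plane of the edge, and equals the absolute weight of the opposite vertex in any adjacent chamber. Let $C$ be the largest index, and suppose that $C\geq2$.

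\paragraph{Step I}
Project along $s$ to a plane. Each chamber maps to a strictly convex cone. The \emph{span} of an edge is the angle of its image. Repeatedly blow up an edge of maximal span, choosing among these one of maximal index. This is a form of longest-edge bisection \cite{Riv}.

In a chamber containing the centre, the new interior edge has index $|\alpha-\beta|$, where $\alpha,\beta$ are the weights of the ends of the centre. I claim that this is less than $C$.

If no weight vanishes, the vertex whose weight has the minority sign projects into the interior of the cone spanned by the other two. The centre therefore joins two vertices with weights of the same sign, and the claim follows.

Otherwise $s=a_1e_1-a_2e_2$, with $a_1,a_2$ positive and coprime. The edges $(e_1,e_3)$ and $(e_2,e_3)$ have equal span and indices $a_2$ and $a_1$, while $(e_1,e_2)$ has span zero. Our rule gives the new edge index $\min(a_1,a_2)$, which is less than $C$.

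All other new edges lie inside old ones. So no index ever exceeds $C$, and the edges of index $C$ stay in a fixed finite set of planes.

\paragraph{Step II}
The maximal span tends to zero. Indeed, spans are bounded away from a straight angle, and on the support of $B$ the projection shortens vectors by at most a bounded factor. The sine of the span of $(f,g)$ is therefore $O(C/(|f||g|))$. Only finitely many edges of span at least a given $\delta>0$ can ever occur, and an edge that has been blown up does not return.

Let $p$ be generic. The directions of the projected vertices of its chamber converge to an irrational direction, so the norms of the vertices tend to infinity and the coordinates of $p$ tend to zero. But if the chamber has an edge of index $C$, one of these coordinates is $|\psi(p)|\neq0$, where $\psi$ is a primitive equation of one of our finitely many planes. So the chamber of $p$ eventually has no such edge.

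We may therefore stop at a finite stage, discard chambers of arbitrarily small total measure, and thereby lower $C$.

\paragraph{Step III}
Repeating this, we reach $C=1$ with at least half of $\nu$ left. Up to order, the weights of each chamber are now $(1,-1,0)$ or $\pm(1,1,-1)$. A chamber of the first kind is as required. In one of the second kind, blowing up the edge with equal weights produces two chambers of the first kind. One kind carries at least half of the remaining measure. If it is the second, apply lemma \ref{COPY}.
\end{proof}

\subsection{Shearing}

Applied to the base of a ladder with three paths, proposition \ref{THREE} creates a step that is prescribed only modulo the existing ones. The error may be arbitrarily large. It is essential that the fraction in the next lemma does not depend on $w$.

\begin{lemma}\label{SHEAR}
Let $\sigma$ be a ladder with two paths and steps $u_1,\dots,u_k,z$, where $k=n-3$. Let $w$ be an integer combination of the $u_i$, and $\nu$ a measure on $\sigma$. There is a modification of $\sigma$ in which ladders with steps $u_1,\dots,u_k,z+w$ carry a definite fraction of $\nu$.
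\end{lemma}
\begin{proof}
Use the notation of \S\ref{WORDS}, and work on the section $h\circ\pi=1$. There $\nu$ has an integrable density $F(q,t)$, which we extend by zero.

By lemma \ref{FAREY}, choose modifications $B_j$ of the base in which chambers $(b,b')$ of diameter less than $1/j$, with $h(b)\geq jh(b')$, cover a subset $G_j$ of the segment whose complement has length tending to zero. Lift $B_j$. Call a chamber over $G_j$ \emph{favourable} if $z$ lies over $b$ and all the $u_i$ lie over $b'$.

\paragraph{Step I}
I claim that the fraction of $\nu$ in favourable chambers tends to $1/((k+1)(k+2))$.

For $q\in G_j$, put $\theta_j(q)=x_b(q)h(b)$. On each chamber in $G_j$, this function runs affinely from $0$ to $1$. Fix an irrational $q$, a Farey cone containing it, and one of the intervals of \S\ref{WORDS} at that stage, with label $d$. For large $j$ with $q\in G_j$, the proportion of this interval that receives the label $b$ is
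\[ \frac{x_d(b)\,x_b(q)}{x_d(q)}=\theta_j(q)\,\frac{x_d(b/h(b))}{x_d(q)}=\theta_j(q)+o(1), \]
because $b/h(b)\to q$.

For fixed $q$, the path in which a step lies depends only on its own coordinate $t$. So in a product of $k+1$ such intervals, one for each step, the favourable proportion is $\theta_j(1-\theta_j)^k+o(1)$. The intervals can be taken arbitrarily short, so the indicators of these products span a dense subspace of the integrable functions of $t$. By dominated convergence in $q$, the favourable chambers have measure
\[ \int_{G_j}\theta_j(q)\bigl(1-\theta_j(q)\bigr)^k\left(\int F(q,t)\,dt\right)dq+o(1). \]
Since the chambers in $G_j$ have diameter tending to zero, this converges to
\[ \nu(\sigma)\int_0^1\theta(1-\theta)^k\,d\theta=\frac{\nu(\sigma)}{(k+1)(k+2)}. \]

\paragraph{Step II}
A favourable chamber $\rho$ has paths $(f,f+z)$ and $(g_0,\dots,g_k)$. Write $w=\sum c_ig_i$, and let $c_i^+,c_i^-$ be the positive and negative parts of $c_i$. The $c_i$ depend only on $w$ and on the order of the $u_i$ in the second path. In particular, they are bounded by some $J$ independent of $j$.

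Let $\rho^*\subseteq\rho$ be the chamber with vertices
\[ f+\sum c_i^-g_i,\qquad f+z+\sum c_i^+g_i,\qquad g_0,\dots,g_k. \]
It is a ladder with the desired steps. It belongs to a modification of $\rho$, since adding $g_i$ to another vertex amounts to blowing up the edge between them and keeping the half that contains $g_i$.

On our section, the coordinates of a point of $\rho$ at $f$ and $f+z$ sum to at most $1/h(b)$. The point therefore lies in $\rho^*$ if its coordinate at each $g_i$ is at least $J/h(b)$. This holds as soon as its barycentric coordinates in the simplex $\rho\cap\{h\circ\pi=1\}$ are at least $J/j$. Hence $\rho\setminus\rho^*$ occupies at most the proportion $n^2J/j$ of that simplex. By absolute continuity, the $\nu$-measure of $\bigcup(\rho\setminus\rho^*)$ tends to zero.

\paragraph{Step III}
Fix $j$ so large that $\bigcup\rho^*$ carries a definite fraction of $\nu$, and restrict $\nu$ to this set. One of the $k!$ orders of the $u_i$ accounts for a definite fraction of it. For that order, all the inclusions $\rho^*\subseteq\rho$ are copies of a single one. Apply lemma \ref{COPY}.
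\end{proof}

\begin{cor}\label{SHEARS}
The conclusion of lemma \ref{SHEAR} holds for any set of ladders with two paths in a fan, and any measure on their union, even if the steps and the vector $w$ vary with the chamber.
\end{cor}
\begin{proof}
By lemma \ref{PATCH}, it is enough to treat one patch, on which the steps and $w$ are constant. Keeping a definite fraction, we may assume that the steps are arranged into paths in the same way in all its chambers, and that these chambers have the property of lemma \ref{COPY}. Push the measure forward to the orthant, apply lemma \ref{SHEAR} there, and copy the result.
\end{proof}

\subsection{Common steps}

\begin{prop}\label{COMMON}
Let $\Sigma_1,\Sigma_2$ be fans with the same support $S$, and let $n\geq3$. There are a set $Z$ of $n-2$ vectors and modifications of $\Sigma_1,\Sigma_2$ such that a definite fraction of $\mu(S)$ lies in $Z$-ladders of both.
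\end{prop}
\begin{proof}
We construct $Z$ one element at a time. The statement is trivial for $Z=\emptyset$. Suppose that $|Z|\leq n-3$, and that a set $E$ carrying a definite fraction of $\mu(S)$ is covered by $Z$-ladders in each fan. Concatenate paths so that each of these ladders $\sigma$ has exactly three. Its steps then span a saturated sublattice $W_\sigma$ of corank three.

The vectors $z\in N$ whose image in $N/W_\sigma$ is primitive have density $1/\zeta(3)>3/4$. Each generic point of $E$ lies in two of our finitely many ladders, one from each fan. Averaging over $z$ in a large box, we find one $z$ whose image is primitive for both ladders on at least half of $E$. Restrict $E$ accordingly.

Now work in the first fan, with the measure $\mu|_E$. Pass to patches by lemma \ref{PATCH}. In the base of each patch $\Pi_\sigma$, apply proposition \ref{THREE} to the image $s$ of $z$ and the image of the measure, and lift the resulting modification. A definite fraction of $E$ then lies in ladders whose bases have two vertices $b$ and $b+s$. Concatenating the paths over these vertices gives a ladder with two paths, whose new step is congruent to $z$ modulo $W_\sigma$.

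By corollary \ref{SHEARS}, a further modification replaces this step by $z$ on a definite fraction of $E$, leaving the other steps as they are. Forgetting the steps outside $Z\cup\{z\}$, we obtain $(Z\cup\{z\})$-ladders. Restrict $E$ to them, and do the same in the second fan.

There are $n-2$ rounds, so the final fraction is again definite.
\end{proof}

\section{From common steps to common cones}\label{MATCH}

\subsection{Relative position}

Two $Z$-ladders with the same base can still be arbitrarily far apart arithmetically, since their sections may differ by a large amount. Subdivision removes this difference.

\begin{lemma}\label{BOUNDED}
Let $\sigma_1,\sigma_2$ be $Z$-ladders with the same two-dimensional base $\tau_0$. Let $\tau$ be a sufficiently small Farey cone of ratio at most $2$. If $\rho_1\subseteq\sigma_1$ and $\rho_2\subseteq\sigma_2$ are lifted chambers over $\tau$ with a common interior point, then the coordinates of the vertices of $\rho_2$ in the basis of $\rho_1$ are at most $33$ in absolute value.
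\end{lemma}
\begin{proof}
Write $\tau=(b,b')$. Fix $z\in Z$, and let the linear form $\delta$ be the coefficient of $z$ in $s_{\rho_1}-s_{\rho_2}$. Applying lemma \ref{BALANCE} to both ladders, we find a real linear form $\eta$ with $|\delta-\eta|\leq4$ on $b$ and $b'$, and with $|\eta|\leq A$ on the vertices of $\tau_0$. Here $A$ depends only on $s_{\sigma_1}-s_{\sigma_2}$.

Let $q=xb+x'b'$ be the image of a common interior point. By (\ref{COORD}), $|\delta(q)|\leq x+x'$, and so $|\eta(q)|\leq5(x+x')$. The bound on the ratio gives $h(q)\geq(x+x')h(b)/2$. Thus
\[ \frac{|\eta(q)|}{h(q)}\leq\frac{10}{h(b)}. \]
The function $\eta/h$ varies by at most $2A$ on $\tau_0$, hence by at most $2A/(h(b)h(b'))$ on $\tau$. It follows that
\[ |\eta(b)|\leq10+\frac{2A}{h(b')}. \]
If $\tau$ is small, both $h(b)$ and $h(b')$ exceed $2A$. Then $|\delta(b)|\leq15$, and likewise $|\delta(b')|\leq15$.

Each vertex of $\rho_2$ is therefore the first vertex of a path of $\rho_1$, plus a combination of steps with coefficients at most $16$ in absolute value. Each vertex of $\rho_1$ is an end of at most two steps, and the bound follows.
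\end{proof}

\subsection{A definite fraction}

\begin{prop}\label{FRACTION}
There is a constant $c_n\in(0,1)$ such that any two fans with the same support $S$ have modifications whose common chambers have solid angle at least $c_n\mu(S)$.
\end{prop}
\begin{proof}
For $n\leq2$ the fans have a common modification, so let $n\geq3$. Apply proposition \ref{COMMON}, and then lemma \ref{PATCH} to each fan in turn. A set $E$, carrying a definite fraction of $\mu(S)$, is now covered by patches on both sides. All the patches have the same steps, and lie over fans in the same plane $\bar N_\R$. Choose a complete smooth fan $B_0$ containing all the vertices of these plane fans. After lifting, every patch lies over $B_0$.

Fix the chambers of the patches at this stage, and the form $h$ on each chamber of $B_0$. Refine $B_0$ and lift. By lemmas \ref{SHRINK}, \ref{FAREY} and \ref{BOUNDED}, we can arrange that at least half of $E$ lies in intersections $\rho_1\cap\rho_2$ of chambers of the two fans such that:
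\begin{enumerate}
\item their common base has ratio at most $2$;
\item the function $p\mapsto|p|/h(\pi(p))$ varies by a factor of at most $2$ on $\rho_1$;
\item the matrix $M$ expressing the vertices of $\rho_2$ in terms of those of $\rho_1$ has entries at most $33$ in absolute value.
\end{enumerate}
Here the vertices of each chamber are ordered arbitrarily, once and for all. These intersections have disjoint interiors, and total solid angle at least $c\mu(S)$, with $c>0$ depending only on $n$.

Identify $\rho_1$ with $O$, and hence $\rho_2$ with $MO$. If $e_i$ are the vertices of $\rho_1$, then $\mu$ has density proportional to $|\sum x_ie_i|^{-n}$ on the simplex $\sum x_i=1$. By the first two conditions, this density varies by a factor of at most $4^n$.

By the third condition, $M$ belongs to a finite set depending only on $n$. For each such $M$, theorem \ref{KARU} covers almost all of $O\cap MO$ by chambers $\kappa$ belonging both to a modification of $O$ and to a modification of $MO$. Choose finitely many that cover at least half of the volume of $O\cap MO$ on the simplex. This list of pairs $(M,\kappa)$ depends only on $n$, and the copies of its members cover solid angle at least $\frac12 4^{-n}c\mu(S)$.

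So the copies of a single pair $(M,\kappa)$ cover a set $E'$ carrying a definite fraction of $\mu(S)$. Apply lemma \ref{COPY} to the chambers $\rho_1$ concerned and the measure $\mu|_{E'}$. Then apply it to the chambers $\rho_2$ and what remains of that measure. Copy into the first fan a modification of $O$ containing $\kappa$, and into the second a modification of $O$ containing $M^{-1}\kappa$. Every surviving copy of $\kappa$ is now a chamber of both fans.
\end{proof}

\subsection{Exhaustion}

\begin{thm}\label{MAIN}
Let $\Sigma_1,\Sigma_2$ be smooth fans with the same support $S$, and let $\epsilon>0$. They have modifications in which the chambers that are not common to both have total solid angle less than $\epsilon$.
\end{thm}
\begin{proof}
We show by induction on $r$ that, for every pair of fans and every $\delta>0$, this solid angle can be made at most $(1-c_n)^r\mu(S)+\delta$. There is nothing to prove for $r=0$.

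For the inductive step, apply proposition \ref{FRACTION}. Let $\Gamma$ be the subfan generated by the common chambers. The union $R$ of the other chambers is the same for both fans, and $\mu(R)\leq(1-c_n)\mu(S)$.

Take a modification of $\Gamma$ of small mesh, and extend it to both fans. Its chambers that meet $R\setminus0$ lie in a small neighbourhood of the closed null set $|\Gamma|\cap R$, so we may assume that they have total solid angle at most $\delta/2$.

Now apply the inductive hypothesis, with $\delta/2$, to the two subfans with support $R$. All the centres lie in $R$, so the common chambers that do not meet $R\setminus0$ are untouched. This gives the required bound.
\end{proof}

\begin{cor}\label{TOWER}
There are sequences of successive modifications $\Sigma_1^{(i)}$ of $\Sigma_1$ and $\Sigma_2^{(i)}$ of $\Sigma_2$ such that almost every point of $S$ lies in a common chamber of $\Sigma_1^{(i)}$ and $\Sigma_2^{(i)}$ for all large $i$.
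\end{cor}
\begin{proof}
Apply the theorem repeatedly, with $\epsilon=2^{-i}$, and use the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
The argument gives no control over the chambers it discards, and their number grows at each round. It therefore gives no reason for the process to end after finitely many rounds, which is what Oda's conjecture would require.
\end{remark}

\section{From fans to varieties}

Let $K$ be a function field over an algebraically closed field of characteristic zero. Let $R$ be the local ring of a regular point of codimension $n$, not necessarily closed, on a projective model $W$ of $K$. Choose regular parameters $t_1,\dots,t_n$.

Each $p\in O$ defines a \emph{quasi-monomial valuation} $v_p$ of $K$. Its value on $f\in R$ is the least $\langle p,m\rangle$ such that $t^m$ occurs in the expansion of $f$ in the completion of $R$. For generic $p$, it has value group $\bigoplus\Z p_i$ and the same residue field as $R$.

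\begin{thm}\label{VARIETIES}
Let $X,Y$ be smooth projective models of $K$, and let $\epsilon>0$. There are compositions of blow-ups with smooth centres $X'\to X$ and $Y'\to Y$ such that the centres of $v_p$ on $X'$ and on $Y'$ have the same local ring, for all $p\in O$ outside a set of solid angle less than $\epsilon$.
\end{thm}
\begin{proof}
For a smooth chamber $\tau\subseteq O$ with dual basis $m_1,\dots,m_n$, let $R_\tau$ be the localisation of $R[t^{m_1},\dots,t^{m_n}]$ at the ideal generated by the $t^{m_j}$. It is regular with these parameters. For $p\in\tau$, the valuation $v_p$ is monomial with respect to them.

By \cite{Hir}, after blowing up smooth centres we may assume that $X\to W$ is a morphism, and that the divisors of the $t_i$ on $X$ are supported in a simple normal crossings divisor $D$.

Let $p$ be generic, and let $x$ be the centre of $v_p$ on $X$. Its residue field is that of $R$, so it has codimension $n$. At $x$, each $t_i$ is a unit times a monomial $\prod y_j^{a_{ij}}$ in local equations of the components of $D$. Since the $v_p(t_i)$ form a basis of the value group, there are exactly $n$ such components and $(a_{ij})\in\mathrm{GL}_n(\Z)$.

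The columns of this matrix span a smooth chamber $\tau\ni p$, and each $t^{m_j}$ is a unit times $y_j$. The local inclusion $R_\tau\subseteq\mathcal O_{X,x}$ is therefore an isomorphism on completions. Being faithfully flat and birational, it is an equality.

Since $D$ has finitely many strata, finitely many chambers $\tau$ arise, and they cover $O$. They form a fan $\Sigma_X$. Indeed, for any $p'\in\tau$, the vertices of the smallest face of $\tau$ containing $p'$ are the vectors $(\mathrm{ord}_E\,t_i)_i$, where $E$ runs over the components of $D$ through the centre of $v_{p'}$. This face does not depend on $\tau$.

In the same way, an edge of $\Sigma_X$ determines a smooth stratum of $D$ of codimension two. This stratum passes through the point with local ring $R_\tau$ exactly when the edge is a face of $\tau$. Blowing it up, and replacing $D$ by its reduced total transform, replaces $\Sigma_X$ by its blow-up at that edge. Hence every modification of $\Sigma_X$ is induced by blow-ups of $X$ with smooth centres.

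Construct $\Sigma_Y$ likewise, and apply theorem \ref{MAIN}. If $p$ is interior to a common chamber $\tau$, the centre of $v_p$ has local ring $R_\tau$ on both of the resulting varieties.
\end{proof}

\end{document}
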